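\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Mott Lobes of the Two-Component Bose-Hubbard Model in Optical Superlattices:\\ Rigorous Bounds at All Fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the two-component Bose-Hubbard model in a period-two superlattice is an incompressible insulator whenever $zt\sqrt{\chi_1\chi_2}<1$. Here $z$ is the coordination number, $t$ is the hopping, and $\chi_l=(g_l+1)/\epsilon_l^++g_l/\epsilon_l^-$ is fixed by the total filling $g_l$ and the atomic gaps $\epsilon_l^\pm$ of sublattice $l$. The result holds for all repulsive interactions, in every dimension, and with no cutoff on the occupation. It includes the odd fillings, where the atomic ground state can be macroscopically degenerate. For balanced even fillings it reaches at least one half of the critical hopping of the decoupling approximation, and we show that the constant $1/2$ is optimal. We also prove that there is a region in which one species is a Mott insulator while the other has noninteger density.
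\end{abstract}

\maketitle

\section{Introduction}

Since a Bose gas in an optical lattice was first driven through the superfluid--Mott insulator transition \cite{Greiner}, the lobes of the Bose-Hubbard model \cite{Fisher} have been a standard target of experiment and theory. A superlattice adds lobes with a charge density wave (CDW) pattern. These have been located by cell expansions \cite{Buonsante}, quantum Monte Carlo \cite{Hen} and effective potentials \cite{Wang}.

A second component adds a pseudospin. Approximate and numerical studies of mixtures find counterflow superfluidity inside the insulator \cite{Kuklov,Altman}, first-order transitions \cite{KPS,Ozaki}, and phases in which only one species is insulating \cite{ChenWu,Altman}. The lobes have been expanded to third order in the hopping \cite{Iskin}. Chen, Kou, Zhang and Chen \cite{CKZC} treated mixtures in a superlattice and obtained closed formulas for the phase boundaries. They used the decoupling approximation \cite{Stoof}, which comes with no error estimate.

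Much less has been proved. Perturbation theory establishes the insulator at small hopping when the atomic ground state is unique and gapped \cite{Yarotsky}. Explicit Mott regions are known for one species of hard-core bosons in a staggered potential \cite{ALSSY}, and for one species with at most two atoms per site \cite{FFU}. For one species, the energy converges to the minimum of the Gutzwiller functional at large coordination number \cite{FPP}, and the phase diagram of that functional is known \cite{FLPP}. Very recently Grover proved a charge gap for the half-filled Fermi-Hubbard model without assuming a spin gap \cite{Grover}. We know of no such result for soft-core bosonic mixtures.

In this paper we prove an explicit lower bound on the critical hopping for every lobe of the two-component model. As in Refs.~\cite{ALSSY,Grover}, we fix one space-time path of excess charge and bound the sum over everything else. For fermions and hard-core bosons, a site on that path is frozen and drops out of the dynamics. For soft-core bosons the paths branch and overlap, and other atoms keep hopping through them with unbounded amplitudes. In a mixture these hops also change the composition of the site, so no fixed species carries the excess. Our main step is an energy inequality that overcomes these difficulties.

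Section II defines the model. Section III develops the path expansion and illustrates it with one component. Section IV treats two components: it contains the main theorem, the phase diagrams, the optimality of the bound, and the region with one insulating species. Section V concludes.

\section{Models}

On a finite set of sites $\Lambda$ we consider the grand-canonical Hamiltonian
\begin{align}
K&=-\sum_{x\ne y}\sum_\sigma t^\sigma_{xy}\,a^\dagger_{x\sigma}a_{y\sigma}+\sum_x f_x(n_x),\\
f_x(n)&=\frac U2\sum_\sigma n_\sigma(n_\sigma-1)+Vn_\uparrow n_\downarrow-\sum_\sigma\mu_{x\sigma}n_\sigma .
\end{align}
Here $U>0$, $V\ge0$ and $t^\sigma_{xy}=t^\sigma_{yx}\ge0$. We write $t_{xy}=\max_\sigma t^\sigma_{xy}$, $t_{xx}=0$ and $|n|=n_\uparrow+n_\downarrow$, and $e_\sigma$ denotes one atom of species $\sigma$. Since $f_x$ grows quadratically, $K$ has a lowest eigenvalue $E_0$ in Fock space. A ground state is any normalized eigenvector with this eigenvalue. The lowest energy with $N$ atoms is $E(N)$.

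By the \emph{superlattice} we mean a $z$-regular bipartite graph with $t^\sigma_{xy}=t>0$ on its bonds and $\mu_{x\sigma}=\mu_\sigma-\Delta_x$. The bias is $\Delta_x=0$ on sublattice 1 and $\Delta_x=\Delta\ge0$ on sublattice 2. Reference \cite{CKZC} counts each bond twice, so its hopping parameter is our $t/2$.

For $V\le U$, let $c_x$ be any minimizer of $f_x$, and put $g_x=|c_x|$ and $N_0=\sum_xg_x$. The atomic gaps are
\begin{equation}
\epsilon_x^+=\min_\sigma\,[f_x(c_x+e_\sigma)-f_x(c_x)],\qquad
\epsilon_x^-=\min_{\sigma:\,c_{x\sigma}>0}[f_x(c_x-e_\sigma)-f_x(c_x)].
\label{gaps}
\end{equation}
We assume that they are positive. This holds whenever all minimizers of $f_x$ have the same total occupation, so $c_x$ need not be unique. If $g_x=0$, all terms containing $\epsilon^-_x$ are omitted. The increment
\begin{equation}
f_x(n+e_\sigma)-f_x(n)=V|n|+(U-V)n_\sigma-\mu_{x\sigma}
\label{incr}
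\end{equation}
is nondecreasing in both $|n|$ and $n_\sigma$. Therefore
\begin{equation}
\begin{aligned}
f_x(n)-f_x(n-e_\sigma)&\ge\epsilon_x^+ &&\text{if } |n|>g_x \text{ and } n_\sigma>c_{x\sigma},\\
f_x(n)-f_x(n+e_\sigma)&\ge\epsilon_x^- &&\text{if } |n|<g_x \text{ and } n_\sigma<c_{x\sigma}.
\end{aligned}
\label{drop}
\end{equation}
The one-component model is obtained by keeping a single value of $\sigma$. The case $V\ge U$ is reduced to it in Sec.~IV\,B.

Our criterion involves the quantities
\begin{equation}
\chi_x=\frac{g_x+1}{\epsilon_x^+}+\frac{g_x}{\epsilon_x^-},\qquad
R_{xy}=\sqrt{\chi_x}\;t_{xy}\sqrt{\chi_y},\qquad \rho=\|R\| .
\label{chi}
\end{equation}
In the superlattice, $\rho=zt\sqrt{\chi_1\chi_2}$.

\section{One-component case}

\subsection{Basic formalism}

The construction below refers only to the total occupations $m_x=|n_x|$. We keep the species index so that it applies unchanged to mixtures.

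Fix the number of atoms of each species. In this finite-dimensional sector, expand $e^{-\beta K}$ in powers of the hopping. Each matrix element in the occupation basis becomes a convergent sum and integral over histories of hops in imaginary time. All weights are nonnegative.

Given a history, place $k_x=|m_x-g_x|$ distinguishable \emph{tokens} on each site. They are particle tokens if $m_x>g_x$ and hole tokens if $m_x<g_x$. A hop changes $k$ by one at each of its two ends. If $k$ increases, a new token is born. If $k$ decreases, one of the tokens present dies, chosen uniformly at random. These choices have total probability one, so they do not change the sum. (Random pairings are used similarly for classical spin systems \cite{BU}.)

Orient the lifelines of particle tokens forward in time and those of hole tokens backward. A hop from $y$ to $x$ then joins exactly one incoming lifeline at $y$ to one outgoing lifeline at $x$. The lifelines thus form closed loops and open paths, and the open paths end on the time boundaries. A path $\gamma$ is specified by its successive sites $x_0,\dots,x_r$ and by the signed durations $s_0,\dots,s_r$ of its lifelines, with $s_i>0$ for particles. It may occupy a site several times at once.

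We now sum over all histories and choices that contain a given $\gamma$. Call the tokens of $\gamma$ \emph{marked}. Let $q_x$ be the number of marked tokens at $x$, counted negatively for holes. At each time $q=(q_x)$ is determined by $\gamma$, and the configuration must lie in
\begin{equation}
\Omega_q=\{\,m_x-g_x\ge q_x \text{ wherever } q_x>0,\quad m_x-g_x\le q_x \text{ wherever } q_x<0\,\}.
\end{equation}
A path that requires both kinds of token on one site at one time has zero weight.

The probability that the tokens follow $\gamma$ is a product over the ends of all hops. Its factors are listed in the middle column below. There $k$ is the larger of the token numbers at that site before and after the hop.
\begin{equation*}
\begin{tabular}{|l|c|c|}
\hline
event at site $x$ & probability & rescaled factor\\ \hline
unmarked birth & $1$ & $\sqrt{(k-|q_x|)/k}$\\
unmarked death & $(k-|q_x|)/k$ & $\sqrt{(k-|q_x|)/k}$\\
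marked birth & $1$ & $1/\sqrt k$\\
marked death & $1/k$ & $1/\sqrt k$\\ \hline
\end{tabular}
\end{equation*}
To obtain the last column, put $F_x=k_x!/(k_x-|q_x|)!$ and multiply each factor by $(F_x^{\rm before}/F_x^{\rm after})^{1/2}$. These multipliers telescope, so they are compensated by factors at the two time boundaries. We will mark at most one token on each boundary. The boundary factors, including the number of choices of an initially marked token, are then bounded by a constant that depends only on the sector. They equal one if no boundary token is marked.

Define $K_q$ as the restriction of $K$ to $\Omega_q$, with every hopping matrix element multiplied by $\sqrt{(k-|q_x|)/k}$ at each of its ends. By the table, $K_q$ is real and symmetric, and $K_0=K$. Summing the unmarked hops between consecutive hops of $\gamma$ produces its exponential. The contribution of $\gamma$ to $e^{-\beta(K-E_0)}$, as a density in the hopping times, is therefore
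\begin{equation}
M_\gamma=B'\,e^{-\tau_r(K_{q^{(r)}}-E_0)}\,h_r\cdots h_1\,e^{-\tau_0(K_{q^{(0)}}-E_0)}\,B .
\label{product}
\end{equation}
Here $B$ and $B'$ are the diagonal boundary factors. The $h_i$ are the hops of $\gamma$ in chronological order, and the $\tau_i$ are the intervals into which they divide the time axis. Each $h_i$ is a hopping operator between the appropriate sets $\Omega_q$, with a factor $1/\sqrt k$ at each end.

The Cauchy--Schwarz inequality gives
\begin{equation}
\sum_\sigma|\langle\phi|a^\dagger_{x\sigma}a_{y\sigma}|\psi\rangle|
\le\sum_\sigma\|a_{x\sigma}\phi\|\,\|a_{y\sigma}\psi\|
\le\|m_x^{1/2}\phi\|\,\|m_y^{1/2}\psi\| .
\label{CS}
\end{equation}
Hence $\|h_i\|$ is at most $t_{xy}$ times the maximum of $\sqrt{m/k}$ at each end, where $m$ is the larger of the occupations before and after the hop. We have
\begin{equation}
\frac mk=\frac{g+k}{k}\le g+1\quad\text{(particle token)},\qquad
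\frac mk=\frac{g-k+1}{k}\le g\quad\text{(hole token)}.
\label{vertex}
\end{equation}
The unbounded Bose factors have disappeared.

It remains to bound the exponentials. What we need is the energy inequality
\begin{equation}
K_q\ \ge\ E_0+\sum_{x:\,q_x>0}q_x\epsilon_x^++\sum_{x:\,q_x<0}|q_x|\epsilon_x^-\qquad\text{for all } q .
\label{energy}
\end{equation}
Every lifeline has at most two ends at hops. Equations (\ref{product}), (\ref{vertex}) and (\ref{energy}) therefore give
\begin{equation}
\|M_\gamma\|\le\|B\|\,\|B'\|\prod_{i=1}^rt_{x_{i-1}x_i}\prod_{i=0}^rG_{x_i}(s_i),\qquad
G_x(s)=\begin{cases}(g_x+1)e^{-\epsilon_x^+s},&s>0,\\ g_x\,e^{-\epsilon_x^-|s|},&s<0.\end{cases}
\label{pathbound}
\end{equation}

\subsection{Phase diagrams}

Assume Eq.~(\ref{energy}) and $\rho<1$. For small $|\lambda|$, define
\begin{equation}
\chi_x(\lambda)=\int G_x(s)e^{\lambda s}ds=\frac{g_x+1}{\epsilon_x^+-\lambda}+\frac{g_x}{\epsilon_x^-+\lambda}.
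\end{equation}
The integral of $\prod_iG_{x_i}(s_i)$ over the hopping times at fixed $\sum_is_i=S$ is at most the convolution
\begin{equation}
(G_{x_0}*\cdots*G_{x_r})(S)\le(g_{x_0}+1)\,e^{-\lambda S}\prod_{i=1}^r\chi_{x_i}(\lambda).
\label{conv}
\end{equation}
The sum over sites and over $r$ is a geometric series in the matrix $t_{xy}\chi_y(\lambda)$. At $\lambda=0$ this matrix equals $\chi^{-1/2}R\chi^{1/2}$. By continuity, the series converges at $\lambda=\pm\lambda_0$ for some $\lambda_0>0$. Thus all paths with $S=\pm\beta$ together contribute at most $Ce^{-\lambda_0\beta}$ in norm, with $C$ independent of $\beta$.

\emph{Particle number.} Suppose that $N>N_0$. At the initial time there are more particle tokens, where paths start, than hole tokens, where paths end. So every history contains a path that crosses the whole time interval, with $S=\beta$. If $N<N_0$, there is likewise a path with $S=-\beta$.

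In either case $e^{-\beta(K-E_0)}$ is bounded entrywise by the sum of $M_\gamma$ over crossing paths. These matrices are nonnegative, so $\|e^{-\beta(K-E_0)}\|\le Ce^{-\lambda_0\beta}$ in the sector. Letting $\beta\to\infty$ shows that the sector contains no ground state.

\emph{Correlations.} For $x\ne y$ consider the entrywise nonnegative matrix
\begin{equation}
M=e^{-\beta(K-E_0)}\sum_\sigma a^\dagger_{x\sigma}a_{y\sigma}\;e^{-\beta(K-E_0)} .
\end{equation}
Any ground state in the sector satisfies $\sum_\sigma|\langle a^\dagger_{x\sigma}a_{y\sigma}\rangle|\le\|M\|$. Regard the insertion as a hop of unit amplitude at time zero, and mark the path that leaves it at $x$.

If this path reaches a time boundary, then $S=\pm\beta$. The end of the insertion at $y$ is unmarked and costs at most $\sqrt N$, by Eq.~(\ref{CS}). These paths contribute $O(e^{-\lambda_0\beta})$.

Otherwise the path returns to the insertion at $y$, with $S=0$ and $B=B'=1$. By Eq.~(\ref{conv}) with $\lambda=0$, these paths contribute at most
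\[
(g_x+1)\sqrt{\chi_y/\chi_x}\,\sum_{r\ge1}(R^r)_{xy}.
\]
Let $\beta\to\infty$, and take the geometric mean of this bound and the one with $x$ and $y$ exchanged. The operators $a^\dagger_{x\sigma}a_{y\sigma}$ do not connect different sectors, so the result extends to all ground states. We have proved the following.

\medskip\noindent\textbf{Proposition.} \emph{Suppose that Eq.~(\ref{energy}) holds with some positive numbers $\epsilon_x^\pm$, and that Eq.~(\ref{chi}) gives $\rho<1$ for these numbers. Then every ground state has exactly $N_0$ atoms, and for $x\ne y$}
\begin{equation}
\sum_\sigma|\langle a^\dagger_{x\sigma}a_{y\sigma}\rangle|
\le\sqrt{(g_x+1)(g_y+1)}\sum_{r\ge1}(R^r)_{xy}
\le\sqrt{(g_x+1)(g_y+1)}\;\frac{\rho^{{\rm dist}(x,y)}}{1-\rho},
\label{decay}
\end{equation}
\emph{where ${\rm dist}$ is the distance on the hopping graph.}
\medskip

For one component, Eq.~(\ref{energy}) is easy. Remove a particle mark at $x$ together with one atom. The on-site energy falls by at least $\epsilon_x^+$. The squared hopping factor at $x$ changes from $m(k-|q_x|)/k$ to $(m-1)(k-|q_x|)/(k-1)$, which is no smaller because $m\ge k$. For a hole mark we add an atom. The on-site energy then falls by at least $\epsilon_x^-$, and the factor grows to $(m+1)(k-|q_x|)/(k-1)$.

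Each such shift lowers the energy of a normalized nonnegative wave function by at least $\epsilon^\pm_x$. Nonnegative wave functions suffice, since the off-diagonal elements of $K_q$ are nonpositive. Removing all marks gives Eq.~(\ref{energy}). In the superlattice, the resulting condition $\rho<1$ describes exactly the interior of the one-component lobes of Ref.~\cite{CKZC}.

\section{Two-component case}

\subsection{Basic formalism}

Let $V\le U$. To remove a particle mark we must now decide which atom to take away. By Eq.~(\ref{drop}), it should belong to a species with $n_\sigma>c_{x\sigma}$. But a hop can change which species is in excess, and a choice that changes abruptly costs kinetic energy. We therefore remove each species with probability proportional to its excess.

Fix $x$ with $q_x\neq0$, and let $q'$ be obtained by lowering $|q_x|$ by one. Let $\psi\ge0$ be a finitely supported wave function on $\Omega_q$. We display only the occupation $n$ of site $x$ and drop that site index. Upper signs refer to $q_x>0$ and lower signs to $q_x<0$. Put
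\begin{equation}
d_\sigma(n)=\max\{\pm(n_\sigma-c_\sigma),0\},\qquad D(n)=\sum_\sigma d_\sigma(n),\qquad
\psi_\sigma(n\mp e_\sigma)=\sqrt{\frac{d_\sigma(n)}{D(n)}}\;\psi(n).
\end{equation}
The number $D(n)$ is at least the token number of $n$, so it is positive. Each $\psi_\sigma$ is supported in $\Omega_{q'}$, and $\sum_\sigma\|\psi_\sigma\|^2=\|\psi\|^2$. We claim that
\begin{equation}
\sum_\sigma\langle\psi_\sigma|K_{q'}|\psi_\sigma\rangle\le\langle\psi|K_q|\psi\rangle-\epsilon^\pm\|\psi\|^2 .
\label{step}
\end{equation}

The on-site term at $x$ supplies $-\epsilon^\pm\|\psi\|^2$, by Eq.~(\ref{drop}). Terms that do not involve $x$ are unchanged. It remains to consider a hop inside $\Omega_q$ that connects $n$ and $n+e_\tau$ at $x$. Let $k\ge|q_x|+1$ be the larger of their token numbers. The corresponding product of two values of $\psi$ enters both sides of Eq.~(\ref{step}) with a minus sign, and with the same factor from the other end of the hop. The factor from $x$ is
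\begin{equation}
A\sqrt{\frac{k-|q_x|}{k-1}}\quad\text{on the left},\qquad
\sqrt{n_\tau+1}\,\sqrt{\frac{k-|q_x|}{k}}\quad\text{on the right},
\end{equation}
where
\begin{equation}
A=\sum_\sigma\sqrt{\frac{d_\sigma(n)\,d_\sigma(n+e_\tau)}{D(n)\,D(n+e_\tau)}}\;\sqrt{n_\tau+1\mp\delta_{\sigma\tau}} .
\end{equation}
It is therefore enough to show that
\begin{equation}
A\ge\sqrt{n_\tau+1}\,\sqrt{(k-1)/k}.
\label{overlap}
\end{equation}
Write $d=d_\tau(n)$ and $D=D(n)$.

\emph{Particle mark.} If $n_\tau<c_\tau$, the hop changes no $d_\sigma$ and $d=0$, so $A=\sqrt{n_\tau+1}$. If $n_\tau\ge c_\tau$, the hop raises $d$ and $D$ by one. Since $n_\tau\ge d$, we have $(d+1)n_\tau\ge d(n_\tau+1)$, and thus
\begin{equation}
A=\frac{(D-d)\sqrt{n_\tau+1}+\sqrt{d(d+1)n_\tau}}{\sqrt{D(D+1)}}\ge\sqrt{n_\tau+1}\,\sqrt{\frac D{D+1}} .
\end{equation}
Here $n$ has $k-1$ tokens. So $D\ge k-1$, and Eq.~(\ref{overlap}) follows.

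\emph{Hole mark.} If $n_\tau\ge c_\tau$, again $A=\sqrt{n_\tau+1}$. If $n_\tau<c_\tau$, the hop lowers $d$ and $D$ by one. Using $\sqrt{d(d-1)}\ge d-1$, we get
\begin{equation}
A\ge\sqrt{n_\tau+1}\;\frac{D-d+\sqrt{d(d-1)}}{\sqrt{D(D-1)}}\ge\sqrt{n_\tau+1}\,\sqrt{\frac{D-1}D} .
\end{equation}
Now $n$ has $k$ tokens. So $D\ge k$, and Eq.~(\ref{overlap}) follows again.

This proves Eq.~(\ref{step}). The bottom of the spectrum of $K_q$ is an infimum over nonnegative $\psi$, so it exceeds that of $K_{q'}$ by at least $\epsilon_x^\pm$. Induction on the number of marks gives Eq.~(\ref{energy}), and the Proposition yields our main result.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $0\le V\le U$. Take any finite graph, any potentials $\mu_{x\sigma}$ and any hoppings $t^\sigma_{xy}\ge0$. If the atomic gaps (\ref{gaps}) are positive and $\rho<1$, then every ground state has exactly $N_0=\sum_xg_x$ atoms and satisfies Eq.~(\ref{decay}).}
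\medskip

Nothing was assumed about the spin order or the spin gap. The proof used the interaction only through Eq.~(\ref{drop}) and the existence of $E_0$. It therefore covers any number of species with a common interspecies repulsion $V\ge0$ and positive intraspecies repulsions $U_\sigma\ge V$.

\subsection{Phase diagrams}

We now specialize to the superlattice and first settle $V\ge U$, where the ground state can be taken fully polarized. For $V=U$ this is the theorem of Eisenberg and Lieb \cite{EL}.

Let $K^{(1)}$ be the one-component Hamiltonian with chemical potential $\max_\sigma\mu_\sigma$. Its on-site energy at occupation $|n|$ is at most $f_x(n)$. Given $\psi$, let $\phi(m)$ be the norm of its component with total occupations $m=(m_x)$. Equation (\ref{CS}), applied to these components, gives
\begin{equation}
\sum_\sigma|\langle\psi|a^\dagger_{x\sigma}a_{y\sigma}|\psi\rangle|\le\langle\phi|a_x^\dagger a_y|\phi\rangle,
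\qquad\text{and hence}\qquad
\langle\psi|K|\psi\rangle\ge\langle\phi|K^{(1)}|\phi\rangle .
\end{equation}
States containing only the favored species reproduce $K^{(1)}$. So the two models have the same energies $E(N)$, and $\phi$ is a ground state whenever $\psi$ is. The conclusions of Theorem 1 thus hold for $V\ge U$, with the one-component fillings and gaps.

For all $U>0$ and $V\ge0$, the lobe with filling pattern $\{g_1;g_2\}$ consequently contains the region
\begin{equation}
t<t_*=\frac1z\left[\left(\frac{g_1+1}{\epsilon_1^+}+\frac{g_1}{\epsilon_1^-}\right)\left(\frac{g_2+1}{\epsilon_2^+}+\frac{g_2}{\epsilon_2^-}\right)\right]^{-1/2}.
\label{tstar}
\end{equation}
For $\mu_\uparrow=\mu_\downarrow=\mu$ the gaps are listed below, with $\mu_1=\mu$ and $\mu_2=\mu-\Delta$ (see the Appendix).
\begin{equation*}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $g_l$ & $c_l$ & $\epsilon_l^+$ & $\epsilon_l^-$\\ \hline
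$V\le U$ & $2p$ & $(p,p)$ & $(U+V)p-\mu_l$ & $U-\epsilon_l^+$\\
$V\le U$ & $2p+1$ & $(p+1,p)$ & $(U+V)p+V-\mu_l$ & $V-\epsilon_l^+$\\
$V\ge U$ & $g$ & $(g,0)$ & $Ug-\mu_l$ & $U-\epsilon_l^+$\\ \hline
\end{tabular}
\end{equation*}
For example, when $V\le U$ the CDW lobe $\{1;0\}$ contains the region
\begin{equation}
z^2t^2<\frac{\mu(V-\mu)(\Delta-\mu)}{V+\mu},\qquad 0<\mu<\min(V,\Delta).
\end{equation}

Let $\mu=(\mu_\uparrow+\mu_\downarrow)/2$ vary at fixed $\mu_\uparrow-\mu_\downarrow$ and $t$, and take $N_0>0$. Each $\chi_l$ is log-convex in $\mu$, so $I=\{\mu:\rho<1\}$ is an open interval. The true plateau $J$ is the interval on which some ground state has $N_0$ atoms. We have shown that $I\subset J$. If $I$ is nonempty, the charge gap $E(N_0+1)+E(N_0-1)-2E(N_0)$ is therefore at least $|I|$, whatever the volume. For $\Delta=0$ and $\mu_\uparrow=\mu_\downarrow$, solving $zt\chi=1$ gives
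\begin{equation}
|I|=\sqrt{W^2-2(2g+1)Wzt+z^2t^2}\qquad\text{for } zt<(\sqrt{g+1}-\sqrt g)^2\,W .
\end{equation}
Here $W=U$ for even $g$ and $W=\min(U,V)$ for odd $g$.

To see how good the bound is, we also limit $J$ from outside. The matrix $R/\rho$ is the transition matrix of the simple random walk, so $(R^r)_{xy}\le\rho^r/z$ for $r\ge1$. At any point of $I$, Eq.~(\ref{decay}) then bounds the kinetic energy and gives
\begin{equation}
E(N_0)\ge\sum_xf_x(c_x)-\delta|\Lambda|,\qquad
\delta=t\sqrt{(g_1+1)(g_2+1)}\;\frac\rho{1-\rho}.
\label{lower}
\end{equation}
A change of $\mu$ shifts both sides equally, so this inequality holds for all $\mu$ with the same $c_x$ and $\delta$. Hence $\mu\notin J$ whenever some trial state lies more than $\delta$ per site below $\sum_xf_x(c_x)$. We use two trial states.

First let $V\ge U$, fix $zt$ so that $I$ is nonempty, and work in the one-component model. For $\mu$ slightly outside the closure of $I$, the gaps are still positive and $\rho>1$. On sublattice $l$ take the normalized state proportional to
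\begin{equation}
|g_l\rangle+\frac{\eta}{\sqrt{\chi_l}}\left(\frac{\sqrt{g_l+1}}{\epsilon_l^+}\,|g_l+1\rangle+\frac{\sqrt{g_l}}{\epsilon_l^-}\,|g_l-1\rangle\right).
\end{equation}
The product of these states has energy $\eta^2(1-\rho)+O(\eta^4)$ per site relative to the atomic state. For small $\eta$ this is negative and independent of $z$, whereas $\delta=O(1/z)$. So $\mu\notin J$ for large $z$.

Next let $V<U$, $\mu_\uparrow=\mu_\downarrow$, and let $g_1$ and $g_2$ be even. The two-component boundary of Ref.~\cite{CKZC} then reads
\begin{equation}
t_{\rm dec}=\frac1{z\sqrt{\chi_1'\chi_2'}},\qquad \chi_l'=\frac{g_l/2+1}{\epsilon_l^+}+\frac{g_l/2}{\epsilon_l^-}.
\end{equation}
Since $\chi_l\le2\chi_l'$, we have $t_*\ge t_{\rm dec}/2$.

For the converse take $\Delta=0$ and $g=2$. At the center of the lobe $\rho=10zt/U$, so Eq.~(\ref{lower}) holds with $\delta=30zt^2/(U-10zt)$ when $10zt<U$. Fix $0<\alpha<1$, and choose $V$ and $\mu$ such that $U-V=zt\alpha^2/4$ and $\epsilon^-=2zt(1-\alpha)$. On every site take the state $\sqrt{1-s}\,|2,0\rangle+\sqrt s\,|1,0\rangle$ with $s=\alpha/2$. Its energy per site relative to $|1,1\rangle$ is
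\begin{equation}
(1-s)(U-V)+s\epsilon^--2zt\,s(1-s)\le-\tfrac14zt\alpha^2 .
\end{equation}
For small $t/U$ this is below $-\delta$, so $\mu\notin J$. At this point $t/t_{\rm dec}=1/[2(1-\alpha)]+O(zt/U)$, which can be made arbitrarily close to $1/2$. We have proved the following.

\medskip\noindent\textbf{Theorem 2.} \emph{In the superlattice, each lobe contains the region (\ref{tstar}). Moreover:}

\emph{(a) Let $V\ge U$ and $N_0>0$, and fix $zt$ so that $I$ is nonempty. As $z\to\infty$, the endpoints of $J$ converge to those of $I$, uniformly in the volume.}

\emph{(b) For $V<U$, $\mu_\uparrow=\mu_\downarrow$ and even fillings, the lobe contains the region $t<t_{\rm dec}/2$. For every $z$, this statement becomes false if $1/2$ is replaced by a larger constant.}
\medskip

The decoupling formula can thus overestimate the critical hopping by a factor approaching two, even when the atomic ground state is unique. It tests only small fluctuations around the balanced state, and so it misses the polarized states with their larger Bose factors.

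\subsection{One insulating species}

Reference \cite{CKZC} also proposed ``weak superfluid'' regions, in which only one species is insulating. To pin a single species, we let the tokens count only $\downarrow$ atoms. Thus $m_x=n_{x\downarrow}$, and $g_x$ is now the proposed $\downarrow$ filling. Section III applies as before. The $\uparrow$ hops do not affect the tokens and enter $K_q$ unmodified, and the Proposition now concerns $N_\downarrow$ and the $\downarrow$ correlations. We only need to establish Eq.~(\ref{energy}) with suitable gaps.

Choose an integer $n_*\ge1$ with $w=Un_*-\mu_\uparrow>2zt$. Let $\psi\ge0$ be a ground state of $K_q$ among all particle numbers. Let $\bar n$ be the largest value of $\langle n_{x\uparrow}\rangle$ in $\psi$, and let $x$ be a site where it is attained. Measure $n_{x\uparrow}$, and lower it to $n_*$ if the outcome is larger.

In the resulting mixed state the $\uparrow$ hopping terms at $x$ have zero expectation. By the Cauchy--Schwarz inequality, this costs at most $2zt\bar n$. All other hopping terms are unchanged. By Eq.~(\ref{incr}), the on-site energy falls by at least $w(\bar n-n_*)$. The total energy cannot fall, so
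\begin{equation}
\bar n\le\nu\equiv\frac{n_*w}{w-2zt}.
\end{equation}

Now remove the marks from $\psi$ by the one-component shifts of Sec.~III\,B, acting on the $\downarrow$ atoms. These shifts leave the $\uparrow$ occupations unchanged. Removing a $\downarrow$ atom does not raise the interspecies energy, and adding one raises its expectation by at most $V\nu$. Hence Eq.~(\ref{energy}) holds with
\begin{equation}
\epsilon_x^+=Ug_x-\mu_{x\downarrow},\qquad \epsilon_x^-=\mu_{x\downarrow}-U(g_x-1)-V\nu .
\label{selective}
\end{equation}

We finally show that the other species can have noninteger density. Take $\Delta=0$, $0\le V<\mu_\downarrow<U$, and $\mu_\uparrow=V+\xi$ with $|\xi|\le zt/10$. With $g_x=n_*=1$ we have $\nu\to1$ as $t\to0$. The gaps (\ref{selective}) then stay positive and $\rho\to0$, so $N_\downarrow=|\Lambda|$ for small $t$. The product of the states $(|0,1\rangle+|1,1\rangle)/\sqrt2$ shows that
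\begin{equation}
E_0/|\Lambda|\le-\mu_\downarrow-\xi/2-zt/4 .
\label{trial}
\end{equation}

Compare this with the models at $\mu_\uparrow=V-100zt$ and $\mu_\uparrow=V+100zt$. For small $t$ their atomic ground states are $(0,1)$ and $(1,1)$, and Theorem 1 applies to both with $\rho=1/50+O(t)$. Equation (\ref{lower}) then holds with $\delta<t/10$. Their ground-state energies per site are thus at least $-\mu_\downarrow-zt/10$ and $-\mu_\downarrow-100zt-zt/10$, respectively.

Use a ground state at $\mu_\uparrow=V+\xi$, with mean $\uparrow$ density $\theta$, as a trial state for both models. Together with Eq.~(\ref{trial}), this gives
\begin{equation}
(100zt+\xi)\,\theta\ge zt/10,\qquad(100zt-\xi)(1-\theta)\ge zt/10 .
\end{equation}
We have proved the following.

\medskip\noindent\textbf{Theorem 3.} \emph{In the superlattice, suppose that the gaps (\ref{selective}) are positive and give $\rho<1$. Then every ground state has $N_\downarrow=\sum_xg_x$, and $|\langle a^\dagger_{x\downarrow}a_{y\downarrow}\rangle|$ obeys the bound in Eq.~(\ref{decay}).}

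\emph{In particular, let $\Delta=0$, $0\le V<\mu_\downarrow<U$ and $|\mu_\uparrow-V|\le zt/10$. For all sufficiently small $t>0$, independently of the volume, the $\downarrow$ atoms form a Mott insulator of unit filling, while the $\uparrow$ density lies between $1/1001$ and $1000/1001$.}

\section{Conclusions}

We have proved that every Mott and CDW lobe of the two-component Bose-Hubbard superlattice contains the explicit region (\ref{tstar}). In this region the charge gap is uniform in the volume, and the single-particle correlations of both species decay exponentially. The odd lobes are covered without any information on their spin state. For $V\ge U$ the bound becomes exact at large coordination number. For balanced even fillings it reaches at least half of the decoupling value, and no larger fraction holds in general. For every $V<U$ there is also a region with one insulating species and one species at noninteger density.

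For $V<U$, Eq.~(\ref{tstar}) is a lower bound and not the exact boundary. We have not proved Bose condensation outside the lobes or for the mobile species of Theorem 3, and we have not determined the spin order inside the lobes.

\appendix
\section{Filling configurations}

Let $\mu_\uparrow=\mu_\downarrow$. At total occupation $m$, the on-site energy on sublattice $l$ is
\begin{equation}
f=\frac V2m(m-1)+\frac{U-V}2\sum_\sigma n_\sigma(n_\sigma-1)-\mu_lm .
\end{equation}
For $V\le U$ it is minimized by the most balanced composition. By Eq.~(\ref{incr}), raising the total from $g$ to $g+1$ then costs $\omega_g-\mu_l$, where $\omega_g=Vg+(U-V)\lfloor g/2\rfloor$. For $V\ge U$ a polarized composition is optimal, and $\omega_g=Ug$.

In both cases the filling is fixed by $\omega_{g_l-1}<\mu_l<\omega_{g_l}$, with $\omega_{-1}=-\infty$. The gaps are $\epsilon_l^+=\omega_{g_l}-\mu_l$ and $\epsilon_l^-=\mu_l-\omega_{g_l-1}$, which gives the table in Sec.~IV\,B.

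\end{document}
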